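\documentclass[parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}\mathrm{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Complete quaternionic K\"ahler manifolds of cohomogeneity one with a central Killing field}
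\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete quaternionic K\"ahler manifolds of negative scalar curvature and dimension at least eight which carry a Killing field whose length depends only on the length of its moment map. There are four families, and one of them consists precisely of the complete one-loop deformed c-map spaces. As a corollary, we classify those which admit a cohomogeneity one action of a Lie group with non-discrete centre.
\end{abstract}

\tableofcontents

\section{Introduction}

The supergravity c-map \cite{FS} and its one-loop deformation \cite{RSV,ACDM} are the main source of explicit complete quaternionic K\"ahler manifolds of negative scalar curvature. Cort\'es, Gil-Garc\'ia and Saha \cite{CGS} proved that the deformed metrics are never locally homogeneous, so that the deformation of a homogeneous c-map space has cohomogeneity exactly one. Some of these spaces have quotients with an end of finite volume \cite{CRT}. The homogeneous quaternionic K\"ahler manifolds are classified \cite{BL}, and it is natural to ask how the examples of \cite{CGS} fit into a classification in cohomogeneity one. The existing theory \cite{DS} concerns compact semisimple groups. The groups in \cite{CGS} are neither compact nor reductive. They do have a central Killing field, which is what makes the HK/QK correspondence equivariant.

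In this paper we classify, in every dimension $4n\ge8$, the complete quaternionic K\"ahler manifolds of negative scalar curvature with a cohomogeneity one action of an arbitrary Lie group with non-discrete centre, see Corollary~\ref{cohom:cor}. Apart from the quaternionic hyperbolic space, the c-map spaces are the only ones on the list for which a quotient preserving the central Killing field can have an end of finite volume, see Corollary~\ref{ends:cor}.

The group plays almost no part in the proof. We call a Killing field \emph{radial} if its length is functionally dependent on the length of its moment map. Our main result, Theorem~\ref{main:thm}, determines all complete manifolds with a radial Killing field. They form four families, built respectively on hyper-K\"ahler geometry, projective special K\"ahler geometry, quaternionic K\"ahler geometry and complex space forms. The second family is the one-loop deformed c-map, which is thereby characterised intrinsically. No Heisenberg symmetry and no special geometry is assumed: both are consequences.

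The starting point is Proposition~\ref{structure:prop}, which attaches to a radial Killing field a polynomial $q$ of degree at most two. Completeness leaves a short list of polynomials, see Lemma~\ref{list:lem}. When $q$ is linear, we apply Lu's theorem on complete special K\"ahler manifolds to the leaves of a foliation and then reconstruct the flat symplectic structure underlying the c-map, see Proposition~\ref{cmap:prop}. When the Killing field has zeros, the manifold is recovered from its zero set in Propositions~\ref{C:prop} and~\ref{D:prop}. Along the way, Proposition~\ref{curv:prop} extends the inhomogeneity theorem of \cite{CGS} to the other families.

The closest earlier work is \cite{CST22}. There the same functional dependence appears on the hyper-K\"ahler side of the HK/QK correspondence, and the four-dimensional case is classified locally. Several metrics on our list are known. For the first family see \cite{Fo} and the references there. The members of the third family with parameter $a=0$ are Swann's metrics \cite{Sw}. Metrics like those of the fourth family arise from quotients \cite{Ga} and from the HK/QK correspondence for cotangent bundles \cite{Ha,Hi}. Our contribution is that the list is exhaustive.

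We do not treat groups with discrete centre, for which further examples exist \cite{CDJL}. Nor do we settle whether there are complete examples of finite volume which are not locally symmetric.

\section{Background}

In this section we fix conventions and state the results that we quote. All manifolds are connected.

\subsection{Quaternionic K\"ahler manifolds and moment maps}

A triple of two-forms on a vector space is called \emph{hyper-Hermitian} if it has the form $\omega_a=g(J_a\cdot,\cdot)$, where $g$ is positive-definite and $J_1,J_2,J_3=J_1J_2$ are orthogonal complex structures. The triple determines $g$ and the $J_a$.

Let $(M,g,Q)$ be a quaternionic K\"ahler manifold of dimension $4n$ and negative scalar curvature. We always normalise the reduced scalar curvature to be $-1$. In a local frame $J_1,J_2,J_3$ of $Q$, and for cyclic $(a,b,c)$, we then have
\begin{equation}\label{QK:eq}
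\nabla J_a=\alpha_c\otimes J_b-\alpha_b\otimes J_c,\qquad \omega_a=\d\alpha_a+\alpha_b\wedge\alpha_c .
\end{equation}
In dimension four, \eqref{QK:eq} serves as the definition. Writing $\theta=\alpha_2+i\alpha_3$, we get $\omega_2+i\omega_3=\d\theta+i\alpha_1\wedge\theta$.

Conversely, suppose that $n\ge2$ and that the curvature triple $(\omega_a)$ of an $\mathrm{SO}(3)$-connection is hyper-Hermitian. By the Bianchi identity the $\omega_a$ generate a differential ideal and $\sum\omega_a^2$ is closed. Hence the associated metric is quaternionic K\"ahler \cite{Sw}, and it satisfies \eqref{QK:eq}.

The curvature tensor of $M$ is invariant under each $J_a$. It is the sum of the curvature tensor of $\HH^n$, for which the planes $X\wedge J_aX$ have curvature $-1$, and the quaternionic Weyl tensor. The metric is Einstein and hence real analytic. So two complete simply connected quaternionic K\"ahler manifolds with isometric open subsets are isometric.

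From now on $n\ge2$. If $K$ is a Killing field, then $\nabla K=\frac12\mu+B_K$, where $\mu$ is a section of $Q$ and $B_K$ commutes with $Q$. The \emph{moment map} $\mu$ satisfies \cite{GL}
\begin{equation}\label{moment:eq}
\nabla\mu=-\sum_a\iota_K\omega_a\otimes J_a .
\end{equation}
We norm $Q$ so that $|J_a|=1$. For $K\not\equiv0$ we put
\[
\lambda=|\mu|,\qquad \rho=1/\lambda,\qquad M_0=\{K\ne0,\ \mu\ne0\}.
\]
The zeros of $K$ have codimension at least two. By \eqref{moment:eq}, the remaining zeros of $\mu$ have codimension three. Thus $M_0$ is dense and connected.

\subsection{Special K\"ahler geometry and the c-map}\label{cmap:sec}

The complexification of a real symplectic vector space $U$ carries a natural indefinite Hermitian form. Immersed complex Lagrangian submanifolds on which this form is definite are affine special K\"ahler manifolds \cite{ACD}. We use Lu's theorem in the following form.

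\begin{thm}[\cite{Lu}, see also \cite{BC}]\label{Lu:thm}
Let $f\colon Y\to U\otimes\C$ be a complex Lagrangian immersion on which the Hermitian form is definite. If the induced Riemannian metric is complete, then $\d f(T_yY)$ is independent of $y$.
\end{thm}

Let $(W,\Omega)$ be a real symplectic vector space of dimension $2n$. By \cite{Fr,ACD}, a simply connected projective special K\"ahler manifold $\bar M$ of complex dimension $n-1$ is given by a holomorphic immersion $\bar M\to\mathbb P(W^*_\C)$ with two properties. Its cone is Lagrangian. Moreover, the Hermitian form is definite on each generating line of the cone, and definite of the opposite sign on the orthogonal complement of that line in the tangent space of the cone.

In real terms, and after choosing the sign of $\Omega$, this means that there are local lifts $\vt=\vt_2+i\vt_3\colon\bar M\to W^*_\C$ and real one-forms $\sigma$ such that:
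\begin{itemize}
\item $E_-=\ker\vt$ is a symplectic subspace of codimension two, and $\Omega=\omega_--\frac12\vt_2\wedge\vt_3$, where $\omega_-$ is the component of $\Omega$ on $E_-$;
\item $\d\vt+i\sigma\vt$ is a $(1,0)$-form on $\bar M$ whose values vanish on the symplectic complement of $E_-$;
\item these values are the $(1,0)$-forms of a complex structure on $E_-$ for which $\omega_-$ is the fundamental form of a Hermitian metric $g_-$.
\end{itemize}
We scale the metric $g_{\bar M}$ so that its K\"ahler form is $\d\sigma$. For $c\ge0$, the one-loop deformed c-map metric is
\begin{equation}\label{cmap:eq}
g^c=\frac{\rho+2c}{2\rho^2(\rho+c)}\d\rho^2+\frac{2(\rho+c)}{\rho^2(\rho+2c)}\eta^2+\frac{\rho+2c}{2\rho^2}|\vt|^2+\frac{\rho+c}{\rho}g_{\bar M}+\frac1\rho g_- .
\end{equation}
Here $\rho>0$, $\phi\in\R$ and $w\in W$ are fibre coordinates over $\bar M$, and $\eta=\d\phi+\frac12\Omega(w,\d w)+c\sigma$. This is twice the metric of \cite{ACDM,CDS}, written without special coordinates. The local expressions glue \cite{CDS}, and we denote the universal covering of the resulting manifold by $M^c(\bar M)$.

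\subsection{Leaf spaces}

We need the following standard fact on Riemannian foliations \cite{He,Mo}.

\begin{lem}\label{leaf:lem}
Let $f$ be a map of constant rank on a complete Riemannian manifold whose metric is bundle-like for the foliation $\ker\d f$. Then the leaf space is a complete Riemannian manifold, the projection is a Riemannian submersion and a fibre bundle, and $f$ induces an immersion of the leaf space.
\end{lem}

The map $f$ serves to ensure that the leaves are closed and have trivial holonomy: they are components of level sets, and $f$ is injective on small transversals.

\section{Structure equations}

\subsection{Radial Killing fields}

\begin{mydef}
A Killing field $K\not\equiv0$ is \emph{radial} if $\d|K|^2\wedge\d|\mu|^2=0$.
\end{mydef}

For a real polynomial $q=q_0+q_1\rho+q_2\rho^2$ we write
\[
p=2q-\rho q'=2q_0+q_1\rho,\qquad \Delta=q_1^2-4q_0q_2 .
\]
Let $I$ be an open interval on which $\rho$, $q$ and $p$ are positive.

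\begin{mydef}
A \emph{structure of type $q$} on a manifold $\Sigma$ of dimension $4n-1$ consists of a splitting $T\Sigma=\cV\oplus E$ with $\cV$ of rank three, a real one-form $\eta$, a Hermitian line bundle with unitary connection $\d+i\sigma$, and a one-form $\vt=\vt_2+i\vt_3$ with values in this bundle. We require that $E=\ker\eta\cap\ker\vt$, that the two-forms
\[
F=\d\eta+\tfrac12q_1\,\vt_2\wedge\vt_3,\qquad R=\d\sigma+q_2\,\vt_2\wedge\vt_3,\qquad T=T_2+iT_3=\d\vt+i\sigma\wedge\vt
\]
have $\cV$ in their kernel, and that $(F+\rho R,\sqrt q\,T_2,\sqrt q\,T_3)$ is hyper-Hermitian on $E$ for all $\rho\in I$. The corresponding metric on $E$ is denoted by $h_\rho$.
\end{mydef}

\begin{prop}\label{structure:prop}\leavevmode
\begin{enumerate}[\normalfont(a)]
\item Given a structure of type $q$, the connection
\begin{equation}\label{alpha:eq}
\alpha_1=\sigma+\frac\eta\rho,\qquad\theta=\frac{\sqrt q}{\rho}\,\vt
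\end{equation}
defines on $I\times\Sigma$ the quaternionic K\"ahler metric
\begin{equation}\label{metric:eq}
g=\frac{p}{2q\rho^2}\d\rho^2+\frac{2q}{p\rho^2}\eta^2+\frac{p}{2\rho^2}|\vt|^2+\frac1\rho h_\rho .
\end{equation}
The section $K$ of $\cV$ with $\eta(K)=1$ and $\vt(K)=0$ is a radial Killing field with $\mu=J_1/\rho$.
\item Let $K$ be a radial Killing field on $M$. Then there is a polynomial $q$ of degree at most two, unique up to a positive factor, such that $q(\rho)>0$ and $|K|^2=2q/(p\rho^2)$ on $M_0$. The level sets of $\rho$ carry structures of type $q$, and the gradient flow of $\rho$ identifies $M_0$ locally with \eqref{metric:eq}.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a computation valid for any positive function $q(\rho)$ with $p=2q-\rho q'>0$, and any forms $\eta,\vt,\sigma$ on $\Sigma$. Put
\begin{equation}\label{coframe:eq}
e^0=-\sqrt{\frac p{2q}}\,\frac{\d\rho}\rho,\qquad e^1=\sqrt{\frac{2q}p}\,\frac\eta\rho,\qquad e^2+ie^3=\sqrt{\frac p2}\,\frac\vt\rho .
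\end{equation}
The curvature of \eqref{alpha:eq} is
\begin{equation}\label{omega:eq}
\begin{split}
\omega_1&=e^0\wedge e^1+e^2\wedge e^3+\rho^{-1}\big(\d\eta+\rho\,\d\sigma+\tfrac12q'\,\vt_2\wedge\vt_3\big),\\
\omega_2+i\omega_3&=(e^0+ie^1)\wedge(e^2+ie^3)+\rho^{-1}\sqrt q\,T .
\end{split}
\end{equation}

(a) The bracket in \eqref{omega:eq} equals $F+\rho R$. So the triple is hyper-Hermitian, with metric \eqref{metric:eq}. In a local gauge with $\sigma(K)=0$, Cartan's formula shows that $K$ preserves $\eta$, $\vt$ and $\sigma$, and hence $g$ and the $J_a$. In an invariant frame $\nabla_KJ_a=[\nabla K,J_a]$, which gives $\mu=\sum\alpha_a(K)J_a=J_1/\rho$.

(b) On $M_0$ choose frames with $\mu=\lambda J_1$. Then \eqref{moment:eq} reads
\begin{equation}\label{components:eq}
\d\lambda=-\iota_K\omega_1,\qquad\lambda\alpha_2=\iota_K\omega_3,\qquad\lambda\alpha_3=-\iota_K\omega_2 .
\end{equation}
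In particular $\d\rho\neq0$, so $P=\rho^2|K|^2$ is locally a function of $\rho$. The vector field $\xi=J_1K/P$ is proportional to the gradient of $\rho$ and satisfies $\xi(\rho)=1$. Put $\eta=K^\flat/|K|^2$.

By \eqref{components:eq}, $J_1$ is parallel along $\xi$. We choose $J_2,J_3$ parallel along $\xi$ too. Then $\alpha_a(\xi)=0$, so $\cL_\xi\alpha_a=\iota_\xi\omega_a$. Using \eqref{components:eq} again, this becomes
\[
\cL_\xi\alpha_1=-\frac{\eta}{\rho^2},\qquad\cL_\xi\theta=-\frac{\theta}{\rho P}.
\]
As $K$ is radial, $\nabla_KK=-\frac12\operatorname{grad}|K|^2$ is proportional to $J_1K$. Since $\nabla K$ commutes with $J_1$, the vector $\nabla_\xi K$ is proportional to $K$. Hence $\iota_\xi\d\eta$ is proportional to $\eta$. It vanishes on $K$ because $\iota_K\d\eta=\cL_K\eta=0$. Therefore $\cL_\xi\eta=0$.

Let $q$ be a positive local solution of $2q-\rho q'=2q/P$. The forms $\eta$, $\sigma=\alpha_1-\eta/\rho$ and $\vt=\rho\theta/\sqrt q$ vanish on $\xi$ and are invariant under its flow. They are thus pulled back from a level set $\Sigma$, and \eqref{omega:eq} applies.

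By \eqref{components:eq}, the forms \eqref{coframe:eq} are the metric duals of
\[
e_0=-J_1K/|K|,\qquad J_1e_0,\qquad J_2e_0,\qquad J_3e_0 .
\]
These vectors span the quaternionic line $\mathbb HK$. So the last terms in \eqref{omega:eq} are the components of the $\omega_a$ on $E=(\mathbb HK)^\perp=\ker\eta\cap\ker\vt\subset T\Sigma$. It follows that $\cV=\mathbb HK\cap T\Sigma$ is the kernel of $T$, and therefore independent of $\rho$. It also follows that $\cV$ lies in the kernel of
\[
\d\eta+\rho\,\d\sigma+\tfrac12q'(\rho)\,\vt_2\wedge\vt_3
\]
for every $\rho$. Evaluating on two vectors of $\cV$, we see that $q'$ is an affine function of $\rho$. So $q$ is a polynomial of degree at most two, and we have a structure of type $q$.

The local polynomials are positive multiples of each other on overlaps. As $M_0$ is connected, one polynomial serves everywhere.
\end{proof}

Formula \eqref{cmap:eq} is the instance of \eqref{metric:eq} with $q=\rho+c$ and with $\eta,\vt,\sigma$ as in Section~\ref{cmap:sec}.

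\begin{lem}\label{factor:lem}
For a structure of type $q$, the complex structure $J_1$ on $E$ is independent of $\rho$, and $q=\ell_+\ell_-$ for real polynomials $\ell_\pm$ of degree at most one which are positive on $I$.
\begin{enumerate}[\normalfont(a)]
\item If $\Delta=0$, then $(F+\rho R)/\sqrt q$ is independent of $\rho$.
\item If $\Delta\ne0$, there are a $J_1$-invariant splitting $E=E_+\oplus E_-$ and positive $(1,1)$-forms $\omega_\pm$ on $E_\pm$ such that
\[
F+\rho R=\ell_+\omega_++\ell_-\omega_- .
\]
The triple $(\omega_++\omega_-,T_2,T_3)$ is hyper-Hermitian, and $J_2E_+=E_-$.
\end{enumerate}
\end{lem}

\begin{proof}
The structure $J_1$ is determined by $T(J_1\cdot,\cdot)=iT$. Fix $\rho_0\in I$, and let $J_2$ be the second complex structure at $\rho_0$. Write $h_\rho=h_{\rho_0}(A\cdot,\cdot)$. The endomorphism $A$ is affine in $\rho$, commutes with $J_1$ and is the identity at $\rho_0$. So it has $\rho$-independent eigenspaces, whose eigenvalues are affine functions $\ell(\rho)$.

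Put $\hat q=q/q(\rho_0)$. The second complex structure at $\rho$ is $\sqrt{\hat q}\,A^{-1}J_2$, and the condition that its square is $-1$ reads
\begin{equation}\label{AJA:eq}
AJ_2A=\hat q\,J_2 .
\end{equation}
Thus $J_2$ maps the eigenspace of $\ell$ onto an eigenspace with eigenvalue $\hat q/\ell$. This gives the factorisation of $q$, and shows that there is one eigenvalue if $\Delta=0$ and there are two if $\Delta\ne0$. The last assertion follows by rescaling $E_\pm$.
\end{proof}

For $q=1$ the lemma gives $\d\sigma=R=0$. If $\Sigma$ is simply connected, we may take $\sigma=0$. A structure of type $1$ is then a triple of one-forms $\eta,\vt_2,\vt_3$ whose differentials descend to a hyper-K\"ahler structure on the local leaf spaces of $\cV$. If that structure is flat, \eqref{metric:eq} is locally the metric of $\HH^n$ in horospherical coordinates.

\subsection{Curvature}

\begin{prop}\label{curv:prop}
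For the metric \eqref{metric:eq}, the plane $K\wedge J_1K$ has sectional curvature
\begin{equation}\label{sec:eq}
-1-q_1\Delta\,\rho^3/p^3 .
\end{equation}
If $\inf I=0$ and $q_0\neq0$, then the norm of the quaternionic Weyl tensor tends to zero as $\rho\to0$, at every point of $\Sigma$. If in addition $q_1\Delta\ne0$, the metric is not locally homogeneous.
\end{prop}

\begin{proof}
The $\rho$-lines are geodesics, with unit tangent $e_0=\partial_t$. Along them $K=|K|J_1e_0$ is a Jacobi field and $J_1e_0$ is parallel. So the curvature is $-\partial_t^2|K|/|K|$. Since $\partial_t\lambda=|K|$, this equals $-\frac12\partial_\lambda^2|K|^2$. We obtain \eqref{sec:eq} by differentiating
\[
|K|^2=\frac{2\lambda(q_0\lambda^2+q_1\lambda+q_2)}{2q_0\lambda+q_1}.
\]

Let $\inf I=0$ and $q_0\ne0$. By Lemma~\ref{factor:lem}, $h_0$ is positive-definite. Choose a local $h_\rho$-orthonormal frame $(Y_j)$ of $E$ which is smooth up to $\rho=0$ and is a standard quaternionic frame there. Complete the fields $e_0,\dots,e_3$ dual to \eqref{coframe:eq} to an orthonormal frame by $y_j=\sqrt\rho\,Y_j$. Its structure functions are smooth in $\sqrt\rho$ and in the point of $\Sigma$. At $\rho=0$ the only non-zero ones are given by
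\[
[e_0,e_a]=-e_a,\qquad[e_0,y_j]=-\tfrac12y_j,\qquad[y_j,y_k]=-\sum_a\omega_a(y_j,y_k)e_a ,
\]
as for $\HH^n$. Their derivatives along the frame fields vanish at $\rho=0$. Hence the curvature tensor converges to that of $\HH^n$.

On a locally homogeneous manifold the Weyl tensor has constant norm, so it would vanish identically. This contradicts \eqref{sec:eq} if $q_1\Delta\ne0$.
\end{proof}

For $q=\rho+c$ with $c>0$, this is the main theorem of \cite{CGS}.

\section{Complete manifolds}

In this section $M$ is complete and simply connected, and $K$ is a radial Killing field with polynomial $q$.

\subsection{The possible polynomials}

\begin{lem}\label{list:lem}
We have $M_0=I\times\Sigma$ with the metric \eqref{metric:eq}, and the level sets $\Sigma$ are complete. After multiplying $K$ and $q$ by positive constants, one of the following holds:
\[
\begin{array}{lll}
\mathrm{(A)}&q=1,&I=(0,\infty);\\
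\mathrm{(B)}&q=\rho+c,\quad c\ge0,&I=(0,\infty);\\
\mathrm{(C)}&q=(\rho+1)^2-a^2,\quad0\le a\le1,&I=(0,\infty);\\
\mathrm{(D)}&q=(1-\rho)\big(1+\frac\kappa2(1-\rho)\big),\quad\kappa\ge-2,\quad&I=(0,1);\\
\mathrm{(E)}&q=(1-\rho)^2,&I=(0,1).
\end{array}
\]
\end{lem}

\begin{proof}
Let $I$ be the component of $\{\rho>0,\,q>0,\,p>0\}$ which contains $\rho(M_0)$. On the preimage of a compact subset of $I$, both $\lambda$ and $|K|$ are bounded away from zero. This preimage is therefore closed in $M$. The gradient lines are geodesics, with length element $\sqrt{p/2q}\,\d\rho/\rho$. By completeness each of them runs through all of $I$. This proves the first assertion.

Suppose that $\rho_*\in(0,\infty)$ is an endpoint of $I$. Since $p/q=2-\rho q'/q$ has at most a simple pole, $\rho_*$ is reached in finite time. So $|K|^2=2q/(p\rho^2)$ stays bounded, which forces $q(\rho_*)=0$. Immediately to the right of a positive root of $q$, the function $p/q$ is negative. Hence $\rho_*$ is the right endpoint, and $\inf I=0$.

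Rescaling $K$ rescales $\rho$. If $I$ is bounded, we arrange $I=(0,1)$ and obtain (D) or (E). If $I=(0,\infty)$, the roots of $q$ are real by Lemma~\ref{factor:lem}, and non-positive. A double root at zero is excluded by $p\ne0$. This gives (A), (B) or (C).
\end{proof}

\begin{lem}\label{zero:lem}
In cases {\normalfont(A)} and {\normalfont(B)} we have $M=M_0$. In cases {\normalfont(C)}, {\normalfont(D)} and {\normalfont(E)}, the set $Z=M\setminus M_0$ is the zero set of $K$. It is a complete, simply connected, totally geodesic submanifold of dimension $4n-4$, $2n$ and $0$, respectively. The exponential map of its normal bundle $\cN$ is a diffeomorphism onto $M$, and the normal rays are the gradient lines of $\rho$.
\end{lem}

\begin{proof}
If points of $M_0$ converge to $y\in M\setminus M_0$, then $\rho\to\sup I$ along them. A shortest geodesic from a level set $\Sigma$ to $y$ starts as a gradient line. In cases (A) and (B) the gradient lines are infinitely long in both directions, so there is no such $y$.

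In the other cases $t(\rho)=\int_\rho^{\sup I}\sqrt{p/2q}\,\d\rho/\rho$ is finite and takes all positive values, and $|K|\to0$ as $t\to0$. So $Z$ is the zero set of $K$. Let $\pi\colon\Sigma\to Z$ map a point to the end of its gradient line. Every $y\in Z$ has distance at most $t(\Sigma)$ from $\Sigma$, so $\pi$ is onto. Hence $Z$ is a connected closed totally geodesic submanifold.

Since $|\d t|=1$ and the gradient lines end on $Z$, the function $t$ is the distance to $Z$. Thus the normal rays are gradient lines for small $t$, and so for all $t$. This identifies $M$ with $\cN$, and $\pi$ with the projection of the unit normal bundle.

Finally, $\pi^*g$ is the limit as $t\to0$ of the metrics induced by \eqref{metric:eq} on $\Sigma$. By Lemma~\ref{factor:lem} its rank is $4n-4$ in case (C), $2+(2n-2)$ in case (D) and $0$ in case (E).
\end{proof}

\subsection{The c-map}

\begin{prop}\label{cmap:prop}
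In case {\normalfont(B)}, $M$ is isometric to $M^c(\bar M)$ for a complete simply connected projective special K\"ahler manifold $\bar M$. Conversely, $M^c(\bar M)$ is complete for every such $\bar M$ and every $c\ge0$.
\end{prop}

\begin{proof}
We start with the converse, which is proved in \cite{CDS} under additional hypotheses on $\bar M$. We have $g^c\ge g_{\bar M}+\d\rho^2/(2\rho^2)$. So the projection of a curve of finite length converges in $\bar M\times(0,\infty)$. Over a small neighbourhood of the limit, $g^c$ is invariant under the Heisenberg group acting on $(\phi,w)$. There it is uniformly equivalent to a product metric with complete fibre, and hence the curve converges.

Now assume (B). Lemma~\ref{factor:lem}, with $\ell_+=\rho+c$ and $\ell_-=1$, gives two closed forms on $\Sigma$:
\[
\omega_+=\d\sigma,\qquad\Omega:=\omega_--\tfrac12\vt_2\wedge\vt_3=\d\eta-c\,\d\sigma .
\]
Their kernels $\cF=\cV\oplus E_-$ and $\R K\oplus E_+$ are therefore integrable. We use local gauges in which $\sigma$ is basic for $\cF$. Since $T$ restricts to zero on $\cF$, the form $\vt$ is closed on the leaves of $\cF$. If $v$ is a local section of $E_+$ whose flow preserves $\cF$, then
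\[
\beta_v:=\iota_vT=\cL_v\vt+i\sigma(v)\vt
\]
is also closed on the leaves.

\emph{Step 1: the complex structure on $E_+$ descends to the local leaf spaces of $\cF$.}
Let $\Lambda$ be the universal covering of a leaf, which is complete. Along $\Lambda$ the line bundle has a parallel unit section, and the Bott connection identifies $(E_+,\omega_+)$ with a fixed symplectic vector space $U$. The forms $\beta_v$, $v\in U$, are then the components of the differential of a map $f\colon\Lambda\to U^*\otimes\C$.

By Lemma~\ref{factor:lem}(b), the kernel of $\d f_x$ is $\cV$, and $\d f_x$ maps $E_-$ onto the space of $(1,0)$-forms of the complex structure $J_1(x)$ on $U$. This space is Lagrangian and the Hermitian form is definite on it. As $J_2\colon E_-\to E_+$ is an isometry, the pull-back of the Hermitian form is a constant multiple of $\omega_-(\cdot,J_1\cdot)$. In particular the metric of $\Lambda$ is bundle-like for $\cV$.

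By Lemma~\ref{leaf:lem}, $f$ induces a complex Lagrangian immersion of a complete manifold. Theorem~\ref{Lu:thm} shows that the image of $\d f_x$, and with it $J_1(x)$, is independent of $x\in\Lambda$.

\emph{Step 2: the leaves have a common affine structure.}
The two foliations identify a local quotient of $\Sigma$ by $K$ with a product $\bar M\times W_0$. The tensors $\omega_+$, $\sigma$ and $J_1|_{E_+}$ live on $\bar M$, and $\Omega$ is a symplectic form on $W_0$. We regard $\vt$ as a family of closed one-forms on $W_0$, parametrised by $m\in\bar M$. For a complex vector field $v$ on $\bar M$ put $D_v=\partial_v+i\sigma(v)$. Then $D_v\vt=\beta_v$, which vanishes if $v$ has type $(0,1)$.

Take a unitary frame $v_1,\dots,v_{n-1}$ of $(1,0)$-fields. Put $\beta_j=D_{v_j}\vt$, and let $\cA_m$ be the span over $\C$ of the closed forms $\vt(m),\beta_j(m)$. Together with their conjugates, these forms are a coframe of $W_0$. Let $\{\cdot,\cdot\}$ be the pairing of one-forms defined by $\Omega^{-1}$. By Lemma~\ref{factor:lem}(b), the only non-zero pairings in this coframe are $\{\vt,\bar\vt\}$ and $\{\beta_j,\bar\beta_j\}$. They are constants, and the latter does not depend on $j$. We claim that $\cA_m+\bar\cA_m$ is independent of $m$.

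Let $v$ have type $(1,0)$. Commuting derivatives gives
\[
D_{\bar v}\beta_j=D_{[\bar v,v_j]}\vt+i\,\d\sigma(\bar v,v_j)\,\vt .
\]
So $D_{\bar v}$ preserves sections of $\cA$. For two such sections $x,y$ we have $\{D_vx,\bar y\}=v\{x,\bar y\}-\{x,\overline{D_{\bar v}y}\}$. Consequently
\begin{equation}\label{const:eq}
\{D_zx,\bar y\}\ \text{ is constant on $W_0$ for every complex vector field $z$ on $\bar M$.}
\end{equation}
It remains to study $\gamma=D_v\beta_j$. We have $\{\gamma,\vt\}=-\{\beta_j,D_v\vt\}=0$. Together with \eqref{const:eq}, this gives
\[
\gamma=\gamma_0+\sum_kC_k\bar\beta_k
\]
at each $m$, where $\gamma_0\in\cA_m$ and the $C_k$ are functions on $W_0$. Since $\gamma$ is closed, each $\d C_k$ is a combination of the $\bar\beta_l$. So the $C_k$ are antiholomorphic in the complex coordinates obtained by integrating $\vt$ and the $\beta_l$. Moreover,
\begin{align*}
\{\gamma,\bar\gamma\}&=\bar v\{\gamma,\bar\beta_j\}-\{D_{\bar v}\gamma,\bar\beta_j\},\\
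D_{\bar v}\gamma&=D_v(D_{\bar v}\beta_j)+D_{[\bar v,v]}\beta_j+i\,\d\sigma(\bar v,v)\,\beta_j .
\end{align*}
By \eqref{const:eq}, $\{\gamma,\bar\gamma\}$ is constant on $W_0$, and hence so is $\sum|C_k|^2$. Antiholomorphic functions with this property are constant. Thus $\gamma\in\cA_m+\bar\cA_m$. The family $\cA+\bar\cA$ is therefore stable under differentiation in $m$, which proves the claim.

Let $W^*$ be the space of real elements of $\cA_m+\bar\cA_m$. Integrating them identifies $W_0$ locally with an open subset of $W$, on which $\Omega$ has constant coefficients. The map $[\vt]\colon\bar M\to\mathbb P(W^*_\C)$ is a $J_1$-holomorphic immersion. So $J_1$ is integrable, and all conditions of Section~\ref{cmap:sec} hold. The form $\eta-c\sigma-\frac12\Omega(w,\d w)$ is closed, and we write it as $\d\phi$. Now \eqref{metric:eq} coincides with \eqref{cmap:eq}.

\emph{Step 3: globalisation.}
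The local spaces $W^*$, viewed as spaces of one-forms on $\Sigma$, involve no choices. They form a local system, which is trivial because $M=I\times\Sigma$ is simply connected. So $[\vt]\colon\Sigma\to\mathbb P(W^*_\C)$ is globally defined, and its differential has kernel $\cF$. By Step 1, the metric of $\Sigma$ is bundle-like for $\cF$. By Lemma~\ref{leaf:lem}, the leaf space $\bar M$ is a complete simply connected projective special K\"ahler manifold. The complete simply connected manifolds $M$ and $M^c(\bar M)$ have isometric open subsets, so they are isometric.
\end{proof}

\subsection{Killing fields with zeros}

In the remaining cases we identify $\Sigma$ with the unit normal bundle $\pi\colon\Sigma\to Z$. We write $u$ for the tautological unit section of $\pi^*\cN$, $D$ for the normal connection and $\la\cdot,\cdot\ra$ for the metric along $Z$. Along the normal rays the $J_a$ are parallel and $e^a=g(J_a\partial_t,\cdot)$. The Taylor expansion of Jacobi fields therefore gives
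\begin{equation}\label{Jacobi:eq}
e^a=\la J_au,\d\pi\ra+t\,\la J_au,Du\ra+O(t^2),\qquad a=1,2,3 .
\end{equation}
As $t\to0$, the connection \eqref{alpha:eq} converges to that of $\pi^*(Q|_Z)$. Since $\eta,\vt,\sigma$ do not depend on $t$, these two facts will determine them.

\begin{mydef}
Let $(N,g_N,Q)$ be a quaternionic K\"ahler manifold satisfying \eqref{QK:eq}. Let $\cN\to N$ be a Euclidean vector bundle of rank four with a metric connection $D$, a parallel action of $Q$ by orthogonal quaternion multiplication, and a parallel orthogonal complex structure $\bi$ commuting with $Q$. Its curvature has the form $\frac12\big(\sum_b\omega^N_bJ_b+\Phi\,\bi\big)$ for a closed two-form $\Phi=g_N(B\cdot,\cdot)$. We call $\cN$ a \emph{spinor bundle of charge $a$} if $B$ commutes with $Q$ and $B^2=-a^2$.
\end{mydef}

Thus $\cN$ is a spin$^c$ structure on $Q$ with a connection. For $a>0$, the endomorphism $B/a$ is an almost K\"ahler structure on $N$.

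\begin{prop}\label{C:prop}
Let $0\le a\le1$, and let $\cN$ be a spinor bundle of charge $a$ over a complete simply connected $N$ of dimension $4n-4$. Then its total space carries a canonical complete quaternionic K\"ahler metric with a radial Killing field of type {\normalfont(C)}. Every manifold of type {\normalfont(C)} is isometric to one of the resulting manifolds $M_a(N,\cN)$.
\end{prop}

\begin{proof}
First let $\cN$ be as in the definition, without any condition on $B$. On its unit sphere bundle use frames of $\pi^*Q$ with $J_1u=\bi u$. Let $(\sigma,\vt_2,\vt_3)$ be the connection forms of $\pi^*Q$, and put $\eta=2\la J_1u,Du\ra$. Differentiating $J_1u=\bi u$, and using that $\bi=-J_1$ on the span of $J_2u,J_3u$, we find
\[
\vt_2=2\la J_2u,Du\ra,\qquad\vt_3=2\la J_3u,Du\ra .
\]
So $E$ is the horizontal distribution, and we let $\cV$ be the vertical one. Differentiating $\eta=2\la\bi u,Du\ra$ gives $\d\eta=\omega_1^N+\Phi-\vt_2\wedge\vt_3$. With \eqref{QK:eq} for $N$, and with $q_1=2$, $q_2=1$, we obtain
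\[
F+\rho R=(\rho+1)\omega_1^N+\Phi,\qquad T=\omega_2^N+i\omega_3^N .
\]
If this is a structure of type $q$, then $\Phi$ has type $(1,1)$ for every unit $J_1\in Q$, so $B$ commutes with $Q$. Assuming this, $h_\rho=g_N(A\cdot,\cdot)$ with $A=\rho+1-J_1B$. As in \eqref{AJA:eq}, the remaining condition is $AJ_2A=qJ_2$, which says that $B^2=-a^2$. In that case $A>0$. So we have a structure of type $q$ exactly when $\cN$ has charge $a$.

Assume that it has. Identify $I\times\Sigma$ with the complement of the zero section by $w=\sqrt\lambda\,u$. Write $\lambda\sqrt q=1+\lambda+\lambda^2s(\lambda)$, with $s$ smooth on $[0,\infty)$. The connection \eqref{alpha:eq} differs from the pull-back of the connection of $Q$ by
\[
\lambda(\eta J_1+\vt_2J_2+\vt_3J_3)+\lambda^2s\,(\vt_2J_2+\vt_3J_3).
\]
The first summand equals $2\sum_b\la J_bw,Dw\ra J_b$, and $\lambda^2\eta J_1=2\la\bi w,Dw\ra\sum_b\la\bi w,J_bw\ra J_b$. Hence the second summand is smooth and $O(|w|^3)$. So the connection extends over the zero section. There its curvature is the hyper-Hermitian triple of $g_N+4|Dw|^2$. The metric thus extends smoothly, and $K$ extends as the field $\frac12\bi w$. The metric is complete, because it dominates both $\d t^2$ and the pull-back of $g_N$.

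Conversely, let $M$ be of type (C) and put $N=Z$. Along $N$ we have $\mu=0$, so $\nabla K$ commutes with $Q$. It is parallel along $N$, since $K$ vanishes there. Its kernel $TN$ is quaternionic, and $N$ inherits \eqref{QK:eq}. From $\partial_t\lambda=|K|$ and $|K|^2=\lambda+O(\lambda^2)$ we get $|K|\sim t/2$. As $K=|K|J_1\partial_t$, the endomorphism $\bi=2\nabla K$ of $\cN$ satisfies $\bi u=J_1u$. Being skew-symmetric, it is an orthogonal complex structure.

Since $e^1=|K|\eta$, formula \eqref{Jacobi:eq} gives $\eta=2\la J_1u,Du\ra$. Letting $\rho\to\infty$ in \eqref{alpha:eq} shows that $(\sigma,\vt_2,\vt_3)$ are the connection forms of $\pi^*Q$. So the structure on $\Sigma$ is the one considered above. Hence $\cN$ has charge $a$, and $M=M_a(N,\cN)$.
\end{proof}

\begin{rem}\label{examples:rem}
If $N$ is contractible, spinor bundles of charge $0$ always exist. Those of charge $a>0$ exist as soon as $N$ has an almost K\"ahler structure commuting with $Q$. Every undeformed c-map space has one. Indeed, for $q=\rho$ the closed form $\d(\eta/\rho-\sigma)$ differs from $\omega_1$ by a change of sign on the span of $J_2K$, $J_3K$ and $E_+$, and $J_2$ exchanges this span with its orthogonal complement. So every complete contractible projective special K\"ahler manifold gives a second one-parameter family of complete quaternionic K\"ahler manifolds, of dimension four more than its c-map space.
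\end{rem}

\begin{prop}\label{D:prop}
A manifold of type {\normalfont(D)} with parameter $\kappa$ exists if and only if $-2\le\kappa\le0$ or $\kappa=2/m$ for a positive integer $m$. It is then unique, and we denote it by $M_\kappa$. It is diffeomorphic to a vector bundle over the simply connected complex space form $S$ of complex dimension $n$ and holomorphic sectional curvature $\kappa$. The only manifold of type {\normalfont(E)} is $\HH^n$.
\end{prop}

\begin{proof}
Let $M$ be of type (D) and put $S=Z$. Along $S$ the section $\mu=J_1$ is parallel and commutes with $\nabla K$. So $S$ is K\"ahler, with K\"ahler form $\omega_S$. On $TS$ we have $B_K=-\frac12J_1$. As $B_K$ commutes with $J_2$, it follows that $\nabla K=J_1$ on $J_2TS$. Counting dimensions gives $\cN=J_2TS$.

Here $q_1=-(1+\kappa)$ and $\Delta=p(1)=1$. By \eqref{sec:eq}, the planes $u\wedge J_1u$ have curvature $\kappa$. So do their images under $J_2$, which are all the complex lines in $TS$. Thus $S$ is the stated space form.

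The line bundle $L$ spanned by $J_2,J_3$ along $S$ has a connection form $\alpha^S$ with $\d\alpha^S=\omega_S$. This determines $L$, and hence $\cN\cong L\otimes\overline{TS}$, as bundles with connection. If $\kappa>0$, the area $4\pi/\kappa$ of a projective line must be a multiple of $2\pi$, so $\kappa=2/m$. Since $|K|\sim t$, formulas \eqref{alpha:eq}, \eqref{coframe:eq} and \eqref{Jacobi:eq} give
\begin{equation}\label{Dforms:eq}
\eta=\la J_1u,Du\ra,\qquad\vt=\sqrt2\,\la(J_2+iJ_3)u,\d\pi\ra,\qquad\sigma=\alpha^S-\eta .
\end{equation}
This proves uniqueness.

For existence, note that $L$ exists for all the stated values of $\kappa$. Put $\cN=L\otimes\overline{TS}$, give $TS\oplus\cN$ its parallel quaternionic structure $\R J_1\oplus L$, and define forms on the unit sphere bundle by \eqref{Dforms:eq}. Let $E_+$ be the horizontal lift of $\{J_2u,J_3u\}^\perp\subset TS$. Let $E_-$ consist of the vertical vectors orthogonal to $J_1u$. Let $\cV$ be the orthogonal complement of $E_+\oplus E_-$. Denote by $\omega_\pm$ the components on $E_\pm$ of the pull-back of $\la J_1\cdot,\cdot\ra$ under $\d\pi+\sqrt2\,Du$. Then $\pi^*\omega_S=\omega_++\frac12\vt_2\wedge\vt_3$.

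For a unit vector $v\in TS$, the curvature of $S$ satisfies $\la R^Sv,J_1v\ra=-\frac\kappa2(\omega_S+v^\flat\wedge(J_1v)^\flat)$. Taking $v=J_2u$, we get $\la R^\cN u,J_1u\ra=\omega_S-\la R^Sv,J_1v\ra$, and so
\[
\d\eta=\omega_-+\big(1+\tfrac\kappa2\big)\omega_++\tfrac12(1+\kappa)\,\vt_2\wedge\vt_3 .
\]
Since $q_2=\kappa/2$ and $\d\sigma=\pi^*\omega_S-\d\eta$, this yields
\[
F+\rho R=\big(1+\tfrac\kappa2(1-\rho)\big)\omega_++(1-\rho)\omega_- .
\]
Next, $\d\vt+i\alpha^S\wedge\vt=\sqrt2\,\la(J_2+iJ_3)Du\wedge\d\pi\ra$. The component $\eta\,J_1u$ of $Du$ contributes $i\eta\wedge\vt$ to the right-hand side. Hence $T$ is the component on $E$ of the pull-back of $\la(J_2+iJ_3)\cdot,\cdot\ra$ under $\d\pi+\sqrt2\,Du$. We therefore have a structure of type $q$.

In terms of $w=\sqrt{1-\rho}\,u$, the connection \eqref{alpha:eq} is
\[
\alpha_1=\alpha^S+\frac{\la J_1w,Dw\ra}{1-|w|^2},\qquad
\theta=\frac{\sqrt{2+\kappa|w|^2}}{1-|w|^2}\,\la(J_2+iJ_3)w,\d\pi\ra .
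\]
It is smooth on the open unit disc bundle. Along the zero section its curvature is the hyper-Hermitian triple of $g_S+2|Dw|^2$. The resulting metric dominates both $\d t^2$ and the pull-back of $g_S$, so it is complete.

In case (E), $Z$ is a point. The same limits give $\eta=-\sigma=2\la J_1u,\d u\ra$ and $\vt=2\la(J_2+iJ_3)u,\d u\ra$. So there is at most one such manifold. A circle in the isotropy factor $\mathrm{Sp}(1)$ of $\HH^n$ commutes with $\mathrm{Sp}(n)$. Its generator is therefore a radial Killing field with an isolated zero, which must be of type (E).
\end{proof}

\subsection{The classification}

We can now collect the results.

\begin{thm}\label{main:thm}
Let $M$ be a complete simply connected quaternionic K\"ahler manifold of dimension $4n\ge8$ and reduced scalar curvature $-1$. Then $M$ has a radial Killing field if and only if it is isometric to one of the following:
\begin{enumerate}[\normalfont(A)]
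\item $(0,\infty)\times\Sigma$ with the metric $\rho^{-2}(\d\rho^2+\eta^2+|\vt|^2)+\rho^{-1}h$, where $\Sigma$ is a complete simply connected manifold with a structure of type $1$, and $h$ is its transverse hyper-K\"ahler metric;
\item the one-loop deformed c-map space $M^c(\bar M)$, where $c\ge0$ and $\bar M$ is a complete simply connected projective special K\"ahler manifold;
\item $M_a(N,\cN)$, where $0\le a\le1$ and $\cN$ is a spinor bundle of charge $a$ over a complete simply connected quaternionic K\"ahler manifold $N$ of dimension $4n-4$;
\item $M_\kappa$, where $\kappa\in[-2,0]\cup\{2/m: m=1,2,\dots\}$.
\end{enumerate}
All manifolds on this list are complete.
\end{thm}

\begin{proof}
Case (A) follows from Proposition~\ref{structure:prop} and Lemmas~\ref{list:lem} and~\ref{zero:lem}. These metrics are complete because $\log\rho$ is Lipschitz, and over compact $\rho$-intervals they are uniformly equivalent to a product. The other cases are Propositions~\ref{cmap:prop}, \ref{C:prop} and~\ref{D:prop}. The space $\HH^n$ of case (E) already occurs in (A).
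\end{proof}

A Killing field which commutes with a cohomogeneity one action is radial, so the theorem has the following consequence.

\begin{cor}\label{cohom:cor}
Let $M$ be as in Theorem~\ref{main:thm}. A connected Lie group of isometries with non-discrete centre acts on $M$ with cohomogeneity one if and only if $M$ is one of the following:
\begin{enumerate}[\normalfont(i)]
\item $M^c(\bar M)$, where $c\ge0$ and the automorphisms of $\bar M$ act transitively;
\item $M_a(N,\cN)$, where the automorphisms of $(N,\cN)$ act transitively on the unit sphere bundle of $\cN$;
\item $M_\kappa$.
\end{enumerate}
The full isometry group has cohomogeneity exactly one in each of the following cases: $c>0$ in {\normalfont(i)}; $0<a<1$, or $a=0$ and $N\ne\HH^{n-1}$, in {\normalfont(ii)}; and $\kappa\ne-1,-2$ in {\normalfont(iii)}. Moreover,
\[
M_{-1}=\HH^n,\qquad M_{-2}=\mathrm{SU}(2,n)/\mathrm S(\mathrm U(2)\times\mathrm U(n)).
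\]
\end{cor}

\begin{proof}
We first prove the last two assertions. In all the cases listed except $a=0$ we have $q_0q_1\Delta\ne0$, so $M$ is inhomogeneous by Proposition~\ref{curv:prop}. If $a=0$ then $q_0\neq0$, so a homogeneous $M$ must be $\HH^n$. Its totally geodesic submanifold $N$ is then $\HH^{n-1}$.

The group $\mathrm U(1,n)$ acts with cohomogeneity one on both symmetric spaces in the statement, and its centre fixes a totally geodesic $\C\mathrm H^n$ on which $\mu\neq0$. So both are of type (D). For $\HH^n$ we have $\kappa=-1$. The other space is homogeneous and different from $M_{-1}$, so it is $M_{-2}$.

Now let $G$ be a group as in the statement, and let $K\not\equiv0$ be central in its Lie algebra. The functions $|K|^2$ and $|\mu|^2$ are analytic and $G$-invariant, so $K$ is radial. The group preserves the structure on $\Sigma$ and has an open orbit there. As it acts isometrically and $\Sigma$ is connected, it is transitive on $\Sigma$.

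In case (A) the transverse metric is locally homogeneous and Ricci-flat, hence flat \cite{Sp}. So $M=\HH^n=M_{-1}$. In case (B) the construction in Proposition~\ref{cmap:prop} is canonical, so $G$ acts transitively on $\bar M$ by automorphisms. In case (C) it acts by automorphisms of $(N,\cN)$, and $\Sigma$ is the unit sphere bundle. Cases (D) and (E) give (iii).

Conversely, in (i) the automorphisms of $\bar M$ and the Heisenberg group generate a group which is transitive on the level sets of $\rho$ and centralises $\partial_\phi$ \cite{CST21,CGS}. In (ii) the group of automorphisms contains the central circle generated by $\bi$. In (iii) we use the automorphisms of $(S,L)$. They are transitive on the unit sphere bundle of $\cN$ and contain the central circle which acts on $L$ by scalars.
\end{proof}

In (ii) the manifold $N$ is homogeneous, and hence an Alekseevsky space \cite{BL}. For $a=0$ every non-compact dual of a Wolf space occurs. For $a>0$ one may take $N=\mathrm{SU}(2,n-1)/\mathrm S(\mathrm U(2)\times\mathrm U(n-1))$, with $\Phi$ a multiple of its K\"ahler form. Note also that the family $M_\kappa$, $-2\le\kappa\le-1$, joins two symmetric spaces of different rank through complete metrics of cohomogeneity one.

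\begin{cor}\label{ends:cor}
Let $M$ be as in Theorem~\ref{main:thm}, with radial Killing field $K$. Let $\Gamma$ be a discrete group of isometries which acts freely and preserves $K$ up to sign. Then $M/\Gamma$ has infinite volume. If it has an end of finite volume, then $M$ belongs to family {\normalfont(A)} or {\normalfont(B)}. If in addition $K$ is central in a group of cohomogeneity one, then $M$ is $\HH^n$ or $M^c(\bar M)$ with $\bar M$ homogeneous.
\end{cor}

\begin{proof}
The group $\Gamma$ preserves $\rho$. By \eqref{metric:eq} and Lemma~\ref{factor:lem}, the volume element is $p\,q^{n-1}\rho^{-2n-2}\d\rho$ times a volume element of $\Sigma$. For every polynomial in Lemma~\ref{list:lem} this is not integrable at $\rho=0$. So any open family of gradient rays running towards $\rho=0$ sweeps out infinite volume in $M/\Gamma$.

In cases (C), (D) and (E), a compact subset of $M/\Gamma$ is contained in the compact set of points with $t\le r$ which lie over some compact subset of $Z/\Gamma$. An unbounded component of its complement contains an open set outside this larger set, together with the outward rays issuing from it. It therefore has infinite volume. The last assertion follows from the proof of Corollary~\ref{cohom:cor}.
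\end{proof}

\end{document}
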